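\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf\Large The exact rate of convergence in the hydrodynamic limit\\ of the maximal entropy exclusion process}
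\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We study the \emph{Maximal Entropy Simple Symmetric Exclusion Process} (MESSEP) and its asymmetric versions, with $N$ particles on a ring of $L$ sites. Offret proved that, in the symmetric case and for $N/L\to\alpha\in(0,1)$, the empirical measure converges to the solution of a complex Burgers equation. We find the exact size of the error.

Let $M=\min(N,L-N)$. At any positive macroscopic time, the largest difference, over all arcs, between the number of particles and its hydrodynamic prediction is $(2/\pi+o(1))\log M$ in probability as $M\to\infty$. This holds uniformly in the initial configuration, the density and the asymmetry. The upper bound is non-asymptotic and valid at all times.

It follows that the hydrodynamic limit holds for the totally asymmetric process, and that the limit is the flow of the \emph{Free Unitary Brownian Motion} (FUBM) whenever $1\ll N\ll L$. We also prove that the fluctuations are Gaussian and compute their covariance. The proofs use martingales along the complex characteristics of the equation.}

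{\small\tableofcontents}

\section{Introduction}

A hydrodynamic limit replaces a large random particle system by the solution of a deterministic equation. Once the limit is known, one asks how much is lost in the replacement. For $N$ independent particles, the number of particles in an interval differs from its prediction by about $\sqrt N$. Logarithmic repulsion makes a system far more rigid. For the eigenvalues of a Haar unitary matrix the largest deviation is of order $\log N$, and its leading constant is known \cite{ABB}. We show that the same law holds out of equilibrium, from every initial condition, for a lattice gas with logarithmic repulsion.

This gas is the MESSEP studied by Offret \cite{Off}. Among the Markov chains that move one particle to an empty neighbouring site of the ring at each step, it is the one with the largest entropy rate. The main result of that paper, \cite[Theorem~4.1]{Off}, assumes that $N/L\to\alpha\in(0,1)$ and that the initial empirical measure converges. It states that, for each fixed $t$, the empirical measure after $L^2t$ steps converges in probability to the solution of a nonlocal conservation law. It gives no rate, and it leaves out vanishing densities and asymmetric dynamics.

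\subsection{Overview of the main results and ideas}

Throughout the paper, $\alpha=N/L$ is the exact density and $M=\min(N,L-N)\geq2$. We fix $p,q\geq0$ with $p+q=1$. Each step of the chain $(\Xi(n))_{n\geq0}$ is counterclockwise with probability $p$ and clockwise with probability $q$ (Definition~\ref{def:chain}). The case $p=1/2$ is the MESSEP, and $p=1$ is the totally asymmetric process of \cite{GLT}, called METASEP in \cite{Off}. The empirical measure on $\R/2\pi\Z$ is
\[
\upsilon_n=\frac1N\sum_{k=1}^N\delta_{2\pi\Xi_k(n)/L}.
\]

\noindent{\bf 1.} The macroscopic density $f(t,x)$ is described by its Herglotz transform on the unit disk $\D$,
\[
H(t,\zeta)=\int_0^{2\pi}\frac{e^{ix}+\zeta}{e^{ix}-\zeta}\,f(t,x)\,dx,
\]
which solves
\begin{equation}\label{eq:burgers}
\partial_tH+\zeta\,\cV_{\alpha,p}(H)\,\partial_\zeta H=0,\qquad
\cV_{\alpha,p}(H)=2\pi^2\,\frac{\sin(\pi\alpha H)+i(p-q)\cos(\pi\alpha H)}{\sin(\pi\alpha)}.
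\end{equation}
For $p=1/2$ this is the equation of \cite{Off}, whose generating function $g$ is given by $1+2g(t,\zeta)=\overline{H(t,\bar\zeta)}$. We start \eqref{eq:burgers} from the initial configuration itself, with each particle spread over its lattice cell. The error is measured by the discrepancy
\[
\cD(\nu,\nu')=\sup_{I\text{ arc}}|\nu(I)-\nu'(I)|.
\]
Here is a short form of our main result, Theorem~\ref{thm:main}.

\begin{theo}\label{thm:intro}
For every $t_0>0$,
\[
\frac{N}{\log M}\;\cD\bigl(\upsilon_n,f(n/L^2,\cdot)\bigr)\xrightarrow[M\to\infty]{}\frac2\pi\qquad\text{in probability},
\]
uniformly in $L$, $N$, $p$, the initial configuration and $n\geq t_0L^2$.
\end{theo}

The upper bound holds for all $n\geq0$, with polynomially small tails. No regularity of the profile is required, so the bound also applies at the edges of voids and saturated regions and at the times when these regions close.

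\medskip
\noindent{\bf 2.} The theorem gives the hydrodynamic limit for every $p$ and every limiting density in $[0,1)$, with no growth condition on $N$ (Corollary~\ref{cor:hydro}). This settles two points left open in \cite[Section~1.2]{Off}. First, the METASEP has a hydrodynamic limit, and at positive density its equation is not that of the MESSEP, even after centering. Second, the passage to the FUBM as $\alpha\to0$, obtained there formally on the equation, holds for the particle system as soon as $N\to\infty$ and $N/L\to0$. We also prove a central limit theorem (Theorem~\ref{thm:clt}).

\medskip
\noindent{\bf 3.} We do not use the Schur eigenbasis. The law of the next jump is given by the residues of $e^{\pm m}$, where $m$ is a Stieltjes transform of the configuration. Along a characteristic of \eqref{eq:burgers}, the deviation of $m$ is amplified by the flow and excited by the jumps. An elementary identity, \eqref{eq:fd} below, shows that after a natural rescaling the noise is weak exactly where the damping is weak. This gives a sub-Gaussian local law for arbitrary data. The deviation of the counting function is then, up to a small error, a martingale with variance at most $\frac12\log M+O(1)$. On a macroscopic arc this variance is attained to leading order and the martingales decorrelate as in a branching random walk, which produces the constant $2/\pi$.

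Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the results and the two key estimates. Proofs are in Sections~\ref{sec:proofmodel} and~\ref{sec:proofs}.

\subsection{Related results and perspectives}

\noindent{\bf 1.} Non-colliding walks on the discrete circle go back to K\"onig, O'Connell and Roch \cite{KOR}. For the symmetric process in continuous time, the hydrodynamic equation was predicted by Zahra, Dubail and Sch\"utz \cite{ZDS1}. They later obtained determinantal formulas and the Euler-scale mean density of a melting block \cite{ZDS2}. Ben-Hamou and Tarrago \cite{BT} proved cutoff for a large class of such chains at positive density. As reported in \cite{Off}, convergence to the FUBM was conjectured in \cite{GLT}. Corollary~\ref{cor:hydro} proves it at vanishing density, for the walks with one jump per step considered here.

\medskip
\noindent{\bf 2.} The work closest in method is that of Huang \cite{Hua1}, who proved a law of large numbers and a central limit theorem for totally asymmetric non-intersecting Poisson walks on the line. Our Proposition~\ref{prop:jump} is a periodic, two-sided form of the residue identity used there; see also \cite{Ker,GH}. The use of characteristics to prove rigidity comes from Huang and Landon \cite{HL}, and \cite{Hua1} remarks that it should apply to the Poisson walks. It has been carried out for unitary Brownian motion \cite{AL} and for lozenge tilings \cite{Hua2}. These estimates lose a power of $\log N$ or a factor $N^\eps$, and so do not identify a constant. Sub-Gaussian local laws for $\beta$-ensembles at equilibrium are due to Bourgade, Mody and Pain \cite{BMP}.

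\medskip
\noindent{\bf 3.} Sharp rigidity constants are known for Haar unitary matrices \cite{ABB}, unitary invariant Hermitian ensembles \cite{CFLW} and Wigner matrices \cite{BLZ}. We know of no earlier result of this kind for non-colliding lattice walks with general initial data. Our lower bound follows the truncated second moment method for log-correlated fields, as in \cite{Kis,ABB,Ber}. By analogy with \cite{CMN}, one expects a correction $-\frac{3}{2\pi}\log\log M$ to $N\cD$. We do not prove this, and we do not study microscopic statistics.

\section{Model and preliminary results}\label{sec:model}

The letters $C,c$, the symbol $O(\cdot)$ and the relation $\asymp$ refer to absolute positive constants, unless a dependence is stated. In particular they never depend on $L,N,p$, the time or the initial configuration.

\subsection{The process on the ring}

Set $a=\pi/L$ and $h=a/\sin(\pi\alpha)$. Since $\sin(\pi\alpha)=\sin(Ma)$, we have $1/M\leq h\leq\pi/(2M)$. For a configuration $\xi=\{\xi_1,\dots,\xi_N\}\subset\Z/L\Z$, put
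\[
r_k^\pm(\xi)=\frac{\sin a}{\sin(\pi\alpha)}\prod_{l\neq k}\frac{\sin a(\xi_k\pm1-\xi_l)}{\sin a(\xi_k-\xi_l)}.
\]
These numbers are non-negative, and $r_k^\pm$ vanishes when the site $\xi_k\pm1$ is occupied. We check in Proposition~\ref{prop:jump} that $\sum_kr_k^+=\sum_kr_k^-=1$.

\begin{defin}\label{def:chain}
From the state $\xi$, the chain $\Xi$ moves $\xi_k$ by $+1$ with probability $p\,r_k^+(\xi)$, and by $-1$ with probability $q\,r_k^-(\xi)$. We record a step by its direction $\sigma\in\{\pm1\}$ and the midpoint $y\in\frac12+\Z$ (modulo $L$) of the bond that is crossed.
\end{defin}

For $p=1/2$ this is the MESSEP, by the formula for the Perron--Frobenius eigenfunction in \cite[Proposition~2.2]{Off}.

\subsection{Profiles and their transforms}

We work in lattice units. For $z=x+i\eta$ in the upper half-plane $\HH$, write $\zeta=e^{2iaz}\in\D$ and
\[
\kappa(z)=a\cot(az),\qquad G(z)=\log(1-\zeta),\qquad P(z)=|\kappa'(z)|=\frac{a^2}{|\sin az|^2}.
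\]
Because of periodicity, two lengths play the role of $\eta$:
\[
\ell=\ell(\eta)=\frac{\sinh(2a\eta)}{2a},\qquad d=d(\eta)=\frac{\tanh(a\eta)}a.
\]
They satisfy $d\leq\eta\leq\ell$, $d\asymp\min(\eta,L)$ and $(\log d)'=1/\ell$. For $\eta\leq L$ we have $\ell\asymp d$.

\begin{lem}\label{lem:kernel}
On $\HH$ one has $G'=\kappa+ia$, $-\im\kappa=\ell P$, and
\[
a^2d\leq\ell P\leq\frac1d,\qquad |G'|^2\leq P,\qquad |G'|\leq\frac1d-a\leq\frac1\ell,\qquad|\kappa''|\leq\frac{2P}d,\qquad|\kappa'''|\leq\frac{6P}{d^2}.
\]
Moreover,
\begin{equation}\label{eq:fd}
\ell^2P^2=\tfrac12(P+\re\kappa')+a^2d\,\ell P.
\end{equation}
\end{lem}

A \emph{profile} is a measurable function $\rho:\R/L\Z\to[0,1]$ with integral $N$. The relation $\rho(x)=2\pi\alpha f(2\pi x/L)$ identifies profiles with probability densities $f\leq1/(2\pi\alpha)$ on $\R/2\pi\Z$. The profile of a configuration $\xi$ is $\sum_k\mathbf 1_{[\xi_k-1/2,\xi_k+1/2)}$, and we denote the corresponding density by $f^\xi$. To a profile we attach
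\[
U(z)=\int_0^LG(z-x)\rho(x)\,dx,\qquad m(z)=\int_0^L\kappa(z-x)\rho(x)\,dx,\qquad\theta=-\im m.
\]
Then $m=-i\pi\alpha H(\zeta)$, where $H$ is the Herglotz transform of $f$, and $U'=m-m_\infty$ with $m_\infty=-i\pi\alpha$. The function $\theta$ is the Poisson integral of $\pi\rho$, so $0<\theta<\pi$. The function $U$ is continuous up to $\R$, where $(\im U)'=\pi(\alpha-\rho)$. Hence, for two profiles,
\begin{equation}\label{eq:osc}
\pi N\,\cD(f_1,f_2)=\osc_\R\,\im(U_1-U_2)=\osc_\HH\,\im(U_1-U_2),
\end{equation}
where $\osc=\sup-\inf$ and the second equality is the maximum principle. Finally, set
\[
F(m)=pe^m+qe^{-m},\qquad v(m)=pe^m-qe^{-m},\qquad\beta(m)=pe^{\re m}+qe^{-\re m}.
\]
We have $F'=v$, $v'=F$, $|F|,|v|\leq\beta$, and $V(m):=-\im v(m)=\beta(m)\sin\theta>0$.

\begin{prop}\label{prop:jump}
Let $U,m$ be the transforms of a configuration $\xi$. Then $\sum_kr_k^\pm(\xi)=1$, and the next step $(\sigma,y)$ satisfies
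\begin{gather}
\E[G'(z-y)]=h\bigl(v(m(z))-v(m_\infty)\bigr),\qquad \E[\sigma G'(z-y)]=h\bigl(F(m(z))-F(m_\infty)\bigr),\label{eq:jump}\\
\E[P(z-y)]=hV(m(z))/\ell.\label{eq:jumpP}
\end{gather}
This step changes $U(z)$ by $-\sigma\int_{-1}^1(1-|r|)\,G'(z-y+r)\,dr$.
\end{prop}

\begin{lem}\label{lem:profile}
The following hold for every profile, with $\beta=\beta(m(z))$ and $V=V(m(z))$.
\begin{enumerate}
\item Both $h\sin\theta$ and $hV$ lie in $[a^2d,1/d]$, and
\[
|m'|\leq\frac{\sin\theta}\ell,\qquad|(v\circ m)'|\leq\frac V\ell,\qquad|m-m_\infty|\leq\frac M\ell,\qquad h\beta\leq h+\frac1\ell.
\]
\item On the disk $|z'-z|\leq d/2$, each of $d$, $\ell$, $\sin\theta$, $\beta$ and $P(\cdot-y)$, $y\in\R$, varies by at most a constant factor.
\item $|\im U(z)-\im U(x)-\eta\re m(z)|\leq C\eta\sin\theta(z)$.
\end{enumerate}
\end{lem}

\subsection{The limit equation}

We count time in steps, $s=L^2t$. In lattice units, \eqref{eq:burgers} reads $\partial_s\bar m+hv(\bar m)\partial_z\bar m=0$, or equivalently
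\begin{equation}\label{eq:HJ}
\partial_s\bar U+h\bigl(F(\bar m)-F(m_\infty)\bigr)=0.
\end{equation}
Bars will always denote this deterministic solution.

\begin{prop}\label{prop:pde}
Let $m_0$ be the transform of a profile. For $s\geq0$ and $z\in\HH$, there is a unique $w=w_s(z)\in\HH$ such that $w+sh\,v(m_0(w))=z$. It is holomorphic in $z$ and, with $\chi=(v\circ m_0)'(w)$,
\begin{equation}\label{eq:chi}
sh|\chi|\leq\frac{\im w}{\ell(\im w)}<1,\qquad w_s'(z)=\frac1{1+sh\chi}.
\end{equation}
The function $\bar m_s=m_0\circ w_s$ is the transform of a profile and gives the unique solution of \eqref{eq:burgers}. For any two such solutions, $t\mapsto\cD(f_1(t,\cdot),f_2(t,\cdot))$ is non-increasing.
\end{prop}

In the disk, $\omega_t(\zeta)=e^{2iaw_s(z)}$ is the univalent map defined by $\omega\exp\bigl(t\,\cV_{\alpha,p}(H(0,\omega))\bigr)=\zeta$. For $p=1/2$, this representation of the solution is in \cite{Off}.

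\section{Hydrodynamic limit: main results}\label{sec:results}

\subsection{The rate of convergence}

Let $\Xi(0)=\xi$, let $f$ solve \eqref{eq:burgers} with $f(0,\cdot)=f^\xi$, and set $\cD_n=\cD(\upsilon_n,f(n/L^2,\cdot))$.

\begin{theo}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $b>0$ there is a constant $C_b$ such that, for all $L,N,p,\xi$ and all $n\geq0$,
\begin{equation}\label{eq:upper}
\Prob\left(N\cD_n>\frac{2b}\pi\log M+C_b\sqrt{\log M}\right)\leq C_b\,M^{1-b^2}.
\end{equation}
\item For every $t_0>0$ and $\eps>0$, uniformly in $L,N,p,\xi$ and $n\geq t_0L^2$,
\[
\Prob\left(\left|\frac{N\cD_n}{\log M}-\frac2\pi\right|>\eps\right)\xrightarrow[M\to\infty]{}0.
\]
\end{enumerate}
\end{theo}

\begin{rem}
If the equation is started from another density $f_0\leq1/(2\pi\alpha)$, then $\cD_n$ changes by at most $\cD(f^\xi,f_0)$, by Proposition~\ref{prop:pde}. So the rate and the constant are the same whenever $N\cD(\upsilon_0,f_0)=o(\log M)$. Some lower bound on $n$ is needed in the second statement, since $N\cD_0\leq1$.
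\end{rem}

\begin{rem}
Suppose that $M\geq L^\eps$, as is the case in \cite{Off}. Summing \eqref{eq:upper} over $n$ shows that, for every $A>0$, one has $\max_{n\leq L^A}N\cD_n\leq C_{A,\eps}\log L$ with probability at least $1-C_{A,\eps}L^{-A}$. The hydrodynamic limit is then uniform over polynomially long times, and almost sure.
\end{rem}

To let the density tend to zero, we remove a rigid rotation. Let $\tilde\upsilon_n$ be $\upsilon_n$ rotated by the angle $-2\pi^2(p-q)\cot(\pi\alpha)\,n/L^2$, and put
\[
\widetilde\cV_{\alpha,p}(H)=\cV_{\alpha,p}(H)-2i\pi^2(p-q)\cot(\pi\alpha),\qquad\widetilde\cV_{0,p}(H)=2\pi^2H.
\]
This family is continuous in $\alpha\in[0,1)$, locally uniformly in $H$.

\begin{coro}\label{cor:hydro}
Fix $p$. Assume that $N\to\infty$, that $N/L\to\alpha_\infty\in[0,1)$, and that $\upsilon_0$ converges weakly in probability to a possibly random measure $\nu_0$. Then, for each $t\geq0$, $\tilde\upsilon_{\lfloor L^2t\rfloor}$ converges weakly in probability to the measure $\nu_t$ whose Herglotz transform solves $\partial_tH+\zeta\,\widetilde\cV_{\alpha_\infty,p}(H)\,\partial_\zeta H=0$ with initial value given by $\nu_0$.
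\end{coro}

For $\alpha_\infty=0$ this is Biane's equation \cite{Bia}, whatever the value of $p$. In particular, if $\nu_0=\delta_0$, then $\nu_t$ is the spectral measure of the FUBM at time $4\pi^2t$.

\subsection{Gaussian fluctuations}

Let $t=n/L^2$. The fluctuations of the complex moments are encoded by
\[
Y_n(\zeta)=N\int_0^{2\pi}\log(1-\zeta e^{-ix})\,\bigl(\upsilon_n(dx)-f(t,x)\,dx\bigr),\qquad\zeta\in\D.
\]
With $\omega=\omega_t(\zeta)$ and $\omega'=\omega_t(\zeta')$, define
\begin{align*}
\Sigma_1(\zeta,\zeta')&=\log\frac{1-\omega\overline{\omega'}}{1-\zeta\overline{\zeta'}}-t\,B(\zeta)\overline{B(\zeta')},\\
\Sigma_2(\zeta,\zeta')&=\log\left(\partial_\zeta\omega_t(0)\,\frac{1/\omega-1/\omega'}{1/\zeta-1/\zeta'}\right)-t\,B(\zeta)B(\zeta'),
\end{align*}
where $B(\zeta)=\pi\bigl(F(-i\pi\alpha H(t,\zeta))-F(-i\pi\alpha)\bigr)/\sin(\pi\alpha)$. The logarithms are extended by continuity to $\D^2$ and vanish at the origin.

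\begin{theo}\label{thm:clt}
Fix $\zeta^1,\dots,\zeta^r\in\D\setminus\{0\}$ and $c_1,\dots,c_r\in\mathbb C$. As $M\to\infty$, uniformly in $L,N,p,\xi$ and $n\geq0$,
\[
\E\exp\Bigl(i\re\sum_kc_kY_n(\zeta^k)\Bigr)-\exp\Bigl(-\frac14\re\sum_{k,l}\bigl(c_k\overline{c_l}\,\Sigma_1(\zeta^k,\zeta^l)+c_kc_l\,\Sigma_2(\zeta^k,\zeta^l)\bigr)\Bigr)\longrightarrow0.
\]
\end{theo}

Thus $Y_n$ is asymptotically a centered Gaussian field. The logarithmic terms are the circular analogue of the covariance in \cite{Hua1}. The terms containing $B$ appear because the number of steps is deterministic.

\subsection{Sketch of the proof and key estimates}\label{sec:key}

Let $U_j,m_j$ be the transforms of $\Xi(j)$, and let $\bar U_s,\bar m_s$ be the solution started from $U_0$. Set $R_j=U_j-\bar U_j$. Spreading the particles over their cells changes the count in an arc by at most one, so \eqref{eq:osc} gives
\begin{equation}\label{eq:DR}
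N\cD_n=\frac1\pi\osc_\R\im R_n+O(1).
\end{equation}

Fix $n$ and $z\in\HH$. The characteristic that ends at $z$ at time $n$ is
\[
z_j=w+jh\,v(m_*),\qquad0\leq j\leq n,\qquad\text{where }w=w_n(z)\text{ and }m_*=m_0(w)=\bar m_j(z_j).
\]
From now on $\theta,\beta,V$ denote the values at $m_*$, and $\eta_j,\ell_j,d_j$ the values at $z_j$. We also set $\chi=(v\circ m_0)'(w)$ and
\[
K_j=d_j\sin\theta,\qquad K=K_n,\qquad\tau_j=\frac{hV}{\ell_j},\qquad D_j=m_j(z_j)-m_*.
\]
Roughly, $K_j$ is the number of particles or of holes, whichever is smaller, seen from $z_j$. The number $\tau_j$ is the change of $\log d$ in one step. We write $\E_j$ for the expectation given $\Xi(0),\dots,\Xi(j)$, and $(\sigma_j,y_j)$ for the step from time $j$ to time $j+1$.

\begin{prop}[Local law]\label{prop:local}
There are absolute constants $c_0,c>0$ such that, for $1\leq u\leq c_0K$,
\[
\Prob\Bigl(\max_{j\leq n}d_j|D_j|>u\Bigr)\leq Me^{-cu^2}.
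\]
\end{prop}

\begin{prop}[Martingale approximation]\label{prop:mart}
For every $A\geq1$ there is a constant $C_A$ with the following property. If $K\geq C_A\sqrt{\log M}$, there is a stopping time $T\leq n$ such that the martingales
\[
\cS_j=-\sum_{l<j\wedge T}\Bigl(\sigma_lG'(z_l-y_l)-\E_l[\sigma_lG'(z_l-y_l)]\Bigr)\qquad\text{and}\qquad S_j=\im\cS_j
\]
satisfy the following.
\begin{enumerate}
\item For $j<T$, $\E_jP(z_j-y_j)\leq C\tau_j$. Consequently $\E_j|\cS_{j+1}-\cS_j|^2\leq C\tau_j$. Also, $|\cS_{j+1}-\cS_j|\leq2/\ell_j$.
\item The predictable variation of $S$ is $\langle S\rangle_j=\Gamma_{j\wedge T}+O(1)$, where
\[
\Gamma_j=\frac12\log\frac{d_0}{d_j}+\frac12\log|1+jh\chi|\leq\frac12\log M+1.
\]
\item With probability at least $1-CM^{-A}$, one has $T=n$, $\max_jd_j|D_j|\leq C_A\sqrt{\log M}$, and
\[
|R_n(z)-\cS_n|\leq C_A\left(\frac{\log M}K+\frac{\log^2M}M\right).
\]
\end{enumerate}
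\end{prop}

For the upper bound we take $K$ of order $\sqrt{\log M}$, pass to the real axis with Lemma~\ref{lem:profile}, and take a union over $M$ points. For the lower bound we take $K$ of order $M^\eps$ and follow $M^{1-\eps}$ characteristics together. For the central limit theorem, $K$ is of order $M$.

\section{Proofs of the results in Section~\ref{sec:model}}\label{sec:proofmodel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Put $\Delta=|\sin az|^2=\sin^2ax+\sinh^2a\eta$. Then
\[
-\im\cot(az)=\frac{\sinh a\eta\cosh a\eta}\Delta,\qquad\sinh^2a\eta\leq\Delta\leq\cosh^2a\eta,\qquad|\kappa|\leq\frac1d.
\]
This gives the statements on $\ell P$. Next, $G'=-2ia\zeta/(1-\zeta)=\kappa+ia$. Hence $|G'|^2=|\zeta|P$ and $|G'|\leq2a/(e^{2a\eta}-1)=1/d-a\leq1/\ell$. Differentiating $\kappa'=-a^2-\kappa^2$ gives the bounds on $\kappa''$ and $\kappa'''$. Finally,
\[
\tfrac12(P+\re\kappa')=\frac{a^2\cos^2ax\,\sinh^2a\eta}{\Delta^2},\qquad\ell^2P^2=\frac{a^2\cosh^2a\eta\,\sinh^2a\eta}{\Delta^2}.
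\]
Since $\cosh^2a\eta-\cos^2ax=\Delta$ and $a^2d\ell=\sinh^2a\eta$, we obtain \eqref{eq:fd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Integrating $\kappa$ over the cells gives
\[
e^{m(z)}=\prod_{k=1}^N\frac{\sin a(z-\xi_k+1/2)}{\sin a(z-\xi_k-1/2)}.
\]
The right-hand side is meromorphic and $L$-periodic, and it tends to $e^{\mp i\pi\alpha}$ as $\eta\to\pm\infty$. The poles of $e^{\pm m}$ are simple and lie among the points $\xi_k\pm1/2$, with residues $\pm r_k^\pm/h$. Since $\kappa\to\mp ia$ as $\eta\to\pm\infty$, Liouville's theorem shows that $\sum_kr_k^\pm=1$ and that
\begin{equation}\label{eq:herglotz}
h\bigl(e^{\pm m(z)}-\cos\pi\alpha\bigr)=\pm\int\kappa(z-y)\,\mu^\pm(dy),
\end{equation}
with $\mu^\pm=\sum_kr_k^\pm\delta_{\xi_k\pm1/2}$. The measure $\mu^\pm$ is the law of $y$ given $\sigma=\pm1$. Combining the two identities with weights $p$ and $\pm q$, and subtracting the values at $i\infty$, gives \eqref{eq:jump}. Imaginary parts give \eqref{eq:jumpP}. The last claim holds because the step adds $\sigma(\mathbf 1_{[y,y+1)}-\mathbf 1_{[y-1,y)})$ to the profile.
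\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
\emph{Point 1.} The functions $\pm ie^{\pm m}$ are holomorphic in $\zeta\in\D$ and have positive real part. By Herglotz's theorem, \eqref{eq:herglotz} therefore holds for every profile, with some probability measures $\mu^\pm$. Taking imaginary parts,
\[
he^{\pm\re m}\sin\theta=\int\ell P(z-y)\,\mu^\pm(dy)\in[a^2d,1/d].
\]
The geometric mean of these two quantities is $h\sin\theta$, and their mean with weights $p,q$ is $hV$. Differentiating \eqref{eq:herglotz} gives $he^{\re m}|m'|\leq\int P\,d\mu^+$, that is, $|m'|\leq\sin\theta/\ell$. The bound on $(v\circ m)'$ follows from $|v'|\leq\beta$. Integrating $|m'|\leq1/(hd\ell)$ from $\eta$ to $\infty$ gives $|m-m_\infty|\leq(1/d-a)/h\leq M/\ell$. Also $h|e^{\pm m}-e^{\pm m_\infty}|\leq\int|G'|\,d\mu^\pm\leq1/\ell$, which bounds $h\beta$.

\emph{Point 2.} The logarithm of each listed quantity has gradient at most $C/d$, by Point~1 and Lemma~\ref{lem:kernel}.

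\emph{Point 3.} We have $\partial_\eta\im U=\re m$. Extend $\rho$ periodically to $\R$ and use $\kappa(z)=\sum_k(z+kL)^{-1}$. The quantity to be bounded equals
\[
\int_\R\varphi(x-y)\rho(y)\,dy,\qquad\varphi(r)=\arctan\frac\eta r-\frac{\eta r}{r^2+\eta^2}.
\]
As $|\varphi(r)|\leq C\eta^2/(r^2+\eta^2)$, it is at most $C\eta\theta$ in modulus. As $\varphi$ is odd, we may replace $\rho$ by $\rho-1$, which gives the bound $C\eta(\pi-\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pde}]
Any solution $w$ satisfies $\im w=\eta+shV(m_0(w))\geq\eta$. By Lemma~\ref{lem:profile}, the holomorphic map $w\mapsto z-sh\,v(m_0(w))$ sends the half-plane $\{\im w>\eta/2\}$ into a compact subset of itself. It is thus a strict contraction of the hyperbolic metric and has a unique fixed point. At this point $sh|\chi|\leq shV/\ell(\im w)\leq\im w/\ell(\im w)$. The implicit function theorem then gives the regularity of $w_s$, formula \eqref{eq:chi}, and the equation for $\bar m_s$.

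The function $\bar m_s$ is $L$-periodic, takes values in the strip $-\pi<\im m<0$, and tends to $m_\infty$ at $i\infty$. A bounded harmonic function is the Poisson integral of its boundary values, so $\bar m_s$ is the transform of a profile. Uniqueness holds because \eqref{eq:burgers} is a triangular system of linear differential equations for the Taylor coefficients of $H$.

For two solutions, \eqref{eq:HJ} shows that $W_s=\bar U^1_s-\bar U^2_s$ satisfies
\[
\partial_sW+h\tilde v\,\partial_zW=0,\qquad\tilde v=\int_0^1v\bigl(r\bar m^1+(1-r)\bar m^2\bigr)\,dr.
\]
The field $\tilde v$ is holomorphic in $z$, has negative imaginary part, and is bounded away from the real axis. Its integral curves, followed backwards in time, therefore stay in $\HH$. Since $W$ is constant along them, $W_s(\HH)\subset W_{s'}(\HH)$ for $s'\leq s$. We conclude by \eqref{eq:osc}.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:results}}\label{sec:proofs}

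\subsection{One step along a characteristic}

We keep the notation of Section~\ref{sec:key} and assume $1\leq u\leq c_0K$, where $c_0$ is small. In particular $K$ is large. The constants below do not depend on $c_0$. Lemma~\ref{lem:profile}, applied to $\bar m_j$ at $z_j$, gives
\begin{equation}\label{eq:basic}
K\leq K_j\leq\min(d_j,M),\qquad h\beta\leq\frac3{K_j},\qquad a^2d_0\leq hV\leq\frac1{d_0},\qquad\tau_j\leq\frac1{K_j^2}.
\end{equation}
We have $|z_{j+1}-z_j|\leq h\beta$ and $\eta_j-\eta_{j+1}=hV$. Thus
\[
\log\frac{d_j}{d_{j+1}}=\int_{\eta_{j+1}}^{\eta_j}\frac{d\eta}\ell=\tau_j\bigl(1+O(1/K_j)\bigr).
\]
Comparing sums with integrals, and using $d_0/d_n=K_0/K\leq M$, we find
\begin{equation}\label{eq:sums}
\sum_{j<n}\tau_j\leq\log M,\qquad\sum_{j<n}\frac{\tau_j}{K_j}\leq\frac1K,\qquad\sum_{j<n}(ad_j)^2\tau_j\leq C,\qquad\sum_{l<j}\tau_l=\log\frac{d_0}{d_j}+O(1).
\end{equation}
The third bound shows that the sum of $\tau_j$ over the indices with $\eta_j>L$ is $O(1)$.

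We abbreviate by $P_j$, $\kappa_j'$ and $G_j'$ the values of $P$, $\kappa'$ and $G'$ at $z_j-y_j$.

\begin{lem}\label{lem:step}
Let $j<n$. On the event $d_j|D_j|\leq u$, one has
\begin{align}
\E_jP_j&=\tau_j\bigl(1+O(u/K_j)\bigr),\label{eq:stepP}\\
\E_jD_{j+1}&=D_j\bigl(1-\E_j\kappa_j'\bigr)+O\bigl(\tau_ju^2/(K_jd_j)\bigr),\label{eq:stepD}\\
R_{j+1}(z_{j+1})-R_j(z_j)&=-\bigl(\sigma_jG_j'-\E_j[\sigma_jG_j']\bigr)+O\bigl(h\beta|D_j|^2+(\tau_j+P_j)/K_j\bigr).\label{eq:stepR}
\end{align}
\end{lem}

\begin{proof}
Since $|D_j|\leq(u/K_j)\sin\theta$, the values of $\sin\theta$, $\beta$ and $V$ at $m_j(z_j)$ equal those at $m_*$ up to a factor $1+O(u/K_j)$. With \eqref{eq:jumpP}, this gives \eqref{eq:stepP}. By Lemma~\ref{lem:profile} and Cauchy's estimate, on the disk of radius $d_j/4$ around $z_j$,
\[
|m_j'|\leq\frac{C\sin\theta}{\ell_j},\qquad|m_j''|\leq\frac{C\sin\theta}{\ell_jd_j}.
\]
Note that $(h\beta)^2\sin\theta/\ell_j=h\beta\tau_j\leq3\tau_j/K_j$. Taylor's formula therefore describes the effect of moving the point:
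\begin{align*}
U_j(z_{j+1})-U_j(z_j)&=hv(m_*)\bigl(m_j(z_j)-m_\infty\bigr)+O(\tau_j/K_j),\\
m_j(z_{j+1})-m_j(z_j)&=hv(m_*)\,m_j'(z_j)+O\bigl(\tau_j/(K_jd_j)\bigr).
\end{align*}
The effect of the jump is given by Proposition~\ref{prop:jump}. The weight $1-|r|$ is even with integral one, so the bounds on $\kappa',\kappa'',\kappa'''$ yield
\begin{align}
(U_{j+1}-U_j)(z_{j+1})&=-\sigma_jG_j'+O(P_j/K_j),\notag\\
(m_{j+1}-m_j)(z_{j+1})&=-\sigma_j\kappa_j'+O\bigl(P_j/(K_jd_j)\bigr).\label{eq:jumpm}
\end{align}

Differentiating \eqref{eq:jump} gives $\E_j[\sigma_j\kappa_j']=hv(m_j)m_j'$ and $\E_j\kappa_j'=hF(m_j)m_j'$, all evaluated at $z_j$. Hence
\[
\E_jD_{j+1}-D_j=-h\bigl(v(m_j)-v(m_*)\bigr)m_j'+O\bigl(\tau_j/(K_jd_j)\bigr).
\]
Now $v(m_j)-v(m_*)=F(m_j)D_j+O(\beta|D_j|^2)$, and $h\beta|m_j'||D_j|^2\leq C\tau_ju^2/d_j^2$. This proves \eqref{eq:stepD}.

By \eqref{eq:HJ}, $\bar U_j(z_j)$ increases at each step by exactly $h[v(m_*)(m_*-m_\infty)-F(m_*)+F(m_\infty)]$. Using \eqref{eq:jump}, the left-hand side of \eqref{eq:stepR} is therefore
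\[
-\bigl(\sigma_jG_j'-\E_j[\sigma_jG_j']\bigr)-h\bigl[F(m_*+D_j)-F(m_*)-v(m_*)D_j\bigr]+O\bigl((\tau_j+P_j)/K_j\bigr).
\]
The square bracket containing $D_j$ is $O(\beta|D_j|^2)$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:local} and~\ref{prop:mart}}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Set $X_j=d_jD_j$, so that $X_0=0$. Define the damping
\[
\psi_j=\E_j[P_j+\re\kappa_j']\geq0.
\]
Work on the event $|X_j|\leq u$, where $\psi_j\leq C\tau_j$. We have $d_{j+1}/d_j=1-\tau_j+O(\tau_j/K_j)$. With \eqref{eq:stepP} and \eqref{eq:stepD}, this gives $\E_jX_{j+1}=X_j(1-\E_j[P_j+\kappa_j'])+O(\tau_ju^2/K_j)$. Hence
\begin{equation}\label{eq:drift}
|\E_jX_{j+1}|^2=(1-2\psi_j)|X_j|^2+O(\tau_ju^3/K_j).
\end{equation}

The centered variable $\widetilde X=X_{j+1}-\E_jX_{j+1}$ comes only from the term \eqref{eq:jumpm}, which is $O(P_j)$. Since $P_j\leq1/(d_j\ell_j)$, we get $|\widetilde X|\leq C/K_j$. Multiplying \eqref{eq:fd} by $d_j^2/\ell_j^2\leq1$, we also get
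\begin{equation}\label{eq:noise}
\E_j|\widetilde X|^2\leq Cd_j^2\,\E_jP_j^2\leq C\psi_j+C(ad_j)^2\tau_j.
\end{equation}
So the noise is controlled by the damping, up to a summable term.

Let $W=|X_{j+1}|^2-|\E_jX_{j+1}|^2=2\re(\widetilde X\,\overline{\E_jX_{j+1}})+|\widetilde X|^2$. Then $|W|\leq C$ and $\E_jW\leq C\tau_j$. By \eqref{eq:noise},
\[
\E_jW^2\leq C\psi_j|X_j|^2+Cu^2(ad_j)^2\tau_j+C\tau_j.
\]
For $0<\lambda\leq1$ we have $\log\E_je^{\lambda W}\leq\lambda\E_jW+C\lambda^2\E_jW^2$. Together with \eqref{eq:drift}, this yields
\[
\log\E_je^{\lambda(|X_{j+1}|^2-|X_j|^2)}\leq-(2\lambda-C\lambda^2)\psi_j|X_j|^2+C\lambda\tau_j\Bigl(1+\frac{u^3}{K_j}+\lambda u^2(ad_j)^2\Bigr).
\]
For small $\lambda$ the first term is non-positive. Let $T'$ be the first $j$ with $|X_j|>u$, or $n$ if there is none. Iterating and using \eqref{eq:sums},
\[
\log\E\,e^{\lambda|X_{T'}|^2}\leq C\lambda\log M+C\lambda(c_0+\lambda)u^2.
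\]
For $\lambda=c_0$ small enough, this is at most $\log M+\lambda u^2/2$. Markov's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
Take $u=C'\sqrt{\log M}$, with $C'=C'(A)$ so large that $e^{-cu^2}\leq M^{-A-2}$ and $e^{-u^2}\leq M^{-A}$. Then take $C_A$ much larger than $C'$.

\medskip
\noindent\emph{The stopping time.} Let $\mathcal A_l$ be the mean of $d_l|m_l-\bar m_l|$ over the circle of radius $d_l/2$ around $z_l$. By Lemma~\ref{lem:profile}, the function being averaged is at most $CM$, and the parameter $K$ attached to time $l$ and any point of this circle is comparable to $K_l$. Proposition~\ref{prop:local} thus applies at each such point. By Jensen's inequality, for an absolute constant $C_1$,
\[
\E(\mathcal A_l-C_1u)_+\leq CM^2e^{-cu^2}\leq CM^{-A}.
\]
Let $T$ be the first $j$ such that
\[
j=n,\qquad\text{or}\qquad d_j|D_j|>u,\qquad\text{or}\qquad\sum_{l\leq j}\frac{\tau_l}{K_l}(\mathcal A_l-C_1u)_+>1.
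\]
By Proposition~\ref{prop:local}, \eqref{eq:sums} and Markov's inequality, we have $T=n$ and $\max_jd_j|D_j|\leq u$ outside an event of probability $CM^{-A}$. Point~1 follows from \eqref{eq:stepP} and Lemma~\ref{lem:kernel}.

\medskip
\noindent\emph{The variance.} Let $l<T$. Since $\im G'=a-\ell P$ and $\ell_l\E_lP_l\leq ChV$, identity \eqref{eq:fd} gives
\[
\langle S\rangle_{l+1}-\langle S\rangle_l=\ell_l^2\,\E_lP_l^2+O\bigl(a^2+(hV)^2\bigr)=\tfrac12\psi_l+O\bigl(a^2d_l\ell_l\tau_l+a^2+(hV)^2\bigr).
\]
There are at most $Cd_0/(hV)$ indices $l<n$ with $\eta_l\leq L$, and for them $\ell_l\asymp d_l$. By \eqref{eq:basic} and \eqref{eq:sums}, their error terms add up to $O(1)$. For the indices with $\eta_l>L$, both the left-hand side and $\psi_l$ are $O(\tau_l)$, and their total is $O(1)$ as well. Using \eqref{eq:stepP} and \eqref{eq:sums}, we obtain for $j\leq T$
\begin{equation}\label{eq:var}
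\langle S\rangle_j=\frac12\log\frac{d_0}{d_j}+\frac12\re\sum_{l<j}h\,(v\circ m_l)'(z_l)+O(1).
\end{equation}

We now replace $m_l$ by $\bar m_l$. If $\eta_l>L$, the two terms are $O(\tau_l)$. If $\eta_l\leq L$, we use Cauchy's formula on the circle defining $\mathcal A_l$. There $\beta(m_l)$ and $\beta(\bar m_l)$ are comparable to $\beta$, and by convexity $|v'|\leq C\beta$ on the segment between $m_l$ and $\bar m_l$. Hence
\[
h\,\bigl|(v\circ m_l-v\circ\bar m_l)'(z_l)\bigr|\leq\frac{Ch\beta}{d_l^2}\,\mathcal A_l\leq\frac{C\tau_l}{K_l}\,\mathcal A_l.
\]
The sum over $l<T$ is $O(1)$ by the definition of $T$. Finally, by \eqref{eq:chi} and Lemma~\ref{lem:profile}, the number $h(v\circ\bar m_l)'(z_l)=h\chi/(1+lh\chi)$ has modulus at most $\tau_l$. So it equals
\[
\log\frac{1+(l+1)h\chi}{1+lh\chi}+O(\tau_l^2).
\]
The sum in \eqref{eq:var} telescopes, and Point~2 follows. The bound on $\Gamma_j$ uses $d_0/d_j\leq M$ and $|1+jh\chi|\leq2$.

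\medskip
\noindent\emph{The remainder.} Since $R_0=0$, we only have to sum the errors in \eqref{eq:stepR}. We have $\sum\tau_j/K_j\leq1/K$. The variables $KP_j/K_j$ lie in $[0,1]$, and their conditional means for $j<T$ add up to $O(1)$. Hence $\E\exp(K\sum_{j<T}P_j/K_j)\leq C$, and $\sum_{j<T}P_j/K_j\leq u^2/K$ outside an event of probability $Ce^{-u^2}$.

For the quadratic term, we use $|D_j|\leq\min(u/d_j,2M/\ell_j)$. If $\eta_j\leq L$, then $h\beta|D_j|^2\leq Cu^2\tau_j/K_j$, and these terms add up to at most $Cu^2/K$. If some $\eta_j>L$, then $\sin\theta\asymp M/L$ by Lemma~\ref{lem:profile}. As $h\beta=(\eta_j-\eta_{j+1})/\sin\theta$, those terms add up to at most
\[
\frac{CL}M\int_0^\infty\min\Bigl(\frac uL,\frac{Me^{-2a\eta}}L\Bigr)^2d\eta\leq\frac{Cu^2\log M}M.
\]
This proves Point~3.
\end{proof}

We record a consequence of Point~1. For real $\gamma$, with constants depending on $\gamma$, Taylor's formula gives
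\begin{equation}\label{eq:cumulant}
\log\E_je^{\gamma(S_{j+1}-S_j)}=\frac{\gamma^2}2\bigl(\langle S\rangle_{j+1}-\langle S\rangle_j\bigr)+O(\tau_j/K_j).
\end{equation}
Together with Point~2 and \eqref{eq:sums}, this implies
\begin{equation}\label{eq:laplace}
\E\,e^{\gamma S_j}\leq C\exp\Bigl(\frac{\gamma^2}2\max_{l\leq j}\Gamma_l\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound}

Here constants depend on $b$, and we may assume that $M$ is large. Take $A=b^2+1$ and fix $x\in\R$. Consider $d(\eta)\sin\bar\theta_n(x+i\eta)$, where $\bar\theta_n=-\im\bar m_n$. This continuous function of $\eta$ tends to $0$ as $\eta\to0$, and it is at least $cM$ at $\eta=L$ by Lemma~\ref{lem:profile}. So we can choose $z=x+i\eta$ with $\eta\leq L$ and $K=C_A\sqrt{\log M}$. Note that $\eta\asymp d_n$.

On the event in Point~3 of Proposition~\ref{prop:mart}, we have $|D_n|\leq\sin\theta$. Point~3 of Lemma~\ref{lem:profile}, applied to both $U_n$ and $\bar U_n$, gives
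\[
|\im R_n(x)-\im R_n(z)|\leq\eta|D_n|+C\eta\sin\theta\leq CK.
\]
Therefore $|\im R_n(x)-S_n|\leq C\sqrt{\log M}$ on that event. By \eqref{eq:laplace} with $\gamma=\pm2b$, we have $\Prob(|S_n|>b\log M)\leq CM^{-b^2}$. Thus
\begin{equation}\label{eq:point}
\Prob\bigl(|\im R_n(x)|>b\log M+C\sqrt{\log M}\bigr)\leq CM^{-b^2}.
\end{equation}

Let $\rho$ and $\bar\rho$ be the profiles of $U_n$ and $\bar U_n$. On $\R$ we have $(\im R_n)'=\pi(\bar\rho-\rho)$, which lies between $-\pi(1-\bar\rho)$ and $\pi\bar\rho$. If $M=N$, cut the ring into $M$ arcs of unit mass for $\bar\rho$. Otherwise, do the same with $1-\bar\rho$. In both cases, $\max_\R|\im R_n|$ exceeds the maximum over the $M$ deterministic endpoints by at most $\pi$. A union bound in \eqref{eq:point}, together with \eqref{eq:DR}, proves \eqref{eq:upper}. Taking $b$ slightly larger than $1$ also gives one half of the second statement.\qed

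\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}

Let $n\geq t_0L^2$ and $0<\eps<1/4$. Constants now depend on $t_0$ and $\eps$, and $M$ is large. We shall prove that, with probability $1-o(1)$,
\begin{equation}\label{eq:goal}
\sup_\HH\im R_n\geq(1-3\eps-2\sqrt\eps)\log M.
\end{equation}
The same argument applied to $-S$ bounds the infimum. The theorem then follows from \eqref{eq:osc} and \eqref{eq:DR}, since $\eps$ is arbitrary.

\medskip
\noindent\emph{Step 1: a regular arc always exists.} Put $\eta_*=LM^{-1+\eps}$. The function $w_n(z)-z$ is holomorphic in $\zeta\in\D$, with value $-nhv(m_\infty)$ at the origin. So the mean of $\im w_n(x+i\eta_*)$ over $x$ equals $\eta_*+na\geq\pi t_0L$. Wherever $\im w_n\geq\pi t_0L/2$, formula \eqref{eq:chi} gives $nh|\chi|\leq1-c$ and $|w_n'|\leq C$. Hence there is an interval $I$, with $cL\leq|I|\leq L/4$, such that $\im w_n\geq\pi t_0L/2$ on $I+i\eta_*$.

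Consider the characteristics that end on $I+i\eta_*$. They have $d_0\asymp L$, so Lemma~\ref{lem:profile} gives
\[
hV\asymp\frac1L,\qquad\sin\theta\asymp\frac ML,\qquad K\asymp M^\eps,\qquad h|\chi|\leq\frac C{L^2}.
\]
Also $|1+jh\chi|\asymp1$, and $\eta_j\asymp\hat\eta_j:=\eta_*+(n-j)/L$. Let $j_0=n-\lfloor L^2M^{-\eps}\rfloor$, so that $\hat\eta_{j_0}\asymp LM^{-\eps}$. For $j\geq j_0$,
\begin{equation}\label{eq:regular}
d_j\asymp\ell_j\asymp\hat\eta_j,\qquad\tau_j\asymp\frac1{L\hat\eta_j},\qquad\Gamma_j=\frac12\log\frac L{\hat\eta_j}+O(1),
\end{equation}
and
\[
\frac{\partial z_j}{\partial z}=1-\frac{(n-j)h\chi}{1+nh\chi}=1+O(M^{-\eps}).
\]
Thus two characteristics ending above $x,x'\in I$ have real parts at distance at least $|x-x'|/2$ on $\R/L\Z$ at all times $j\geq j_0$.

Let $\mathcal X\subset I$ be a grid of spacing $\eta_*$ with $|\mathcal X|\asymp M^{1-\eps}$. For $x\in\mathcal X$, apply Proposition~\ref{prop:mart} at $x+i\eta_*$ with $A=2$. We mark the resulting objects with a superscript $x$ when needed.

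\medskip
\noindent\emph{Step 2: decorrelation.} Let $x\neq x'$ and $l\geq j_0$. Any bond $y$ is at horizontal distance at least $|x-x'|/4$ from one of the two characteristics, and the corresponding value of $P$ is at most $C/|x-x'|^2$. Hence
\[
P_l^xP_l^{x'}\leq\frac{C\,(P_l^x+P_l^{x'})}{|x-x'|^2}.
\]
Let $\Cov_l$ be the conditional covariance of the increments of $S^x$ and $S^{x'}$ at step $l$. It vanishes if either martingale has stopped. Otherwise, $\im G'=a-\ell P$, Point~1 of Proposition~\ref{prop:mart} and \eqref{eq:regular} give
\[
|\Cov_l|\leq\frac{C\hat\eta_l}{L|x-x'|^2}+\frac C{L^2}.
\]
Therefore, for $j\geq j_0$,
\begin{equation}\label{eq:cov}
\sum_{l=j}^{n-1}|\Cov_l|\leq\frac{C\hat\eta_j^2}{|x-x'|^2}+CM^{-\eps}.
\end{equation}

\noindent\emph{Step 3: tilting.} For $j\geq j_0$, put $\hat S_j=S_j-S_{j_0}$ and $\hat\Gamma_j=\langle S\rangle_j-\langle S\rangle_{j_0}$. By Proposition~\ref{prop:mart} and \eqref{eq:regular},
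\begin{equation}\label{eq:hatgamma}
\hat\Gamma_j\leq\tfrac12\log(\hat\eta_{j_0}/\hat\eta_j)+C,\qquad\text{and}\qquad\hat\Gamma_n=\tfrac12(1-2\eps)\log M+O(1)\ \text{ if }T=n.
\end{equation}
By \eqref{eq:cumulant}, the positive martingales of mean one
\[
Z_j(\gamma)=\prod_{l=j_0}^{j-1}\frac{e^{\gamma(S_{l+1}-S_l)}}{\E_le^{\gamma(S_{l+1}-S_l)}}
\qquad\text{satisfy}\qquad
Z_j(\gamma)=\exp\Bigl(\gamma\hat S_j-\frac{\gamma^2}2\hat\Gamma_j+O(1)\Bigr).
\]
Write $Z_j=Z_j(2)$. Let $\delta=\eps/8$ and
\[
\mathcal B=\Bigl\{\max_{j_0\leq j\leq n}|\hat S_j-2\hat\Gamma_j|\leq\delta\log M\Bigr\}.
\]
Under the probability measure $Z_n\,d\Prob$, the ratio
\[
\frac{Z_j(2+\lambda)}{Z_j}=\exp\Bigl(\lambda(\hat S_j-2\hat\Gamma_j)-\frac{\lambda^2}2\hat\Gamma_j+O(1)\Bigr)
\]
is a positive martingale of mean one. Outside $\mathcal B$ it reaches $cM^{\delta^2}$ for one of the two values $\lambda=\pm2\delta$. By Doob's inequality and by \eqref{eq:hatgamma}, respectively,
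\begin{equation}\label{eq:first}
\E[Z_n\mathbf 1_{\mathcal B}]\geq1-CM^{-\delta^2},\qquad\text{and}\qquad Z_j\leq CM^{2\delta}\,\frac{\hat\eta_{j_0}}{\hat\eta_j}\ \text{ on }\mathcal B.
\end{equation}

\noindent\emph{Step 4: second moment.} The expansion \eqref{eq:cumulant} also holds for $S^x+S^{x'}$. With \eqref{eq:cov} and \eqref{eq:sums}, it gives for $x\neq x'$ and $j\geq j_0$
\begin{equation}\label{eq:pair}
\E_j[Z_n^xZ_n^{x'}]\leq Z_j^xZ_j^{x'}\exp\Bigl(\frac{C\hat\eta_j^2}{|x-x'|^2}+CM^{-\eps}\Bigr).
\end{equation}
If $|x-x'|\geq LM^{-\eps/2}$, take $j=j_0$ to get $\E[Z_n^xZ_n^{x'}]\leq1+CM^{-\eps}$. For closer pairs, take the first $j\geq j_0$ such that $\hat\eta_j\leq|x-x'|$. Bound $\mathbf 1_{\mathcal B^x}$ by the indicator of the inequality for $Z_j^x$ in \eqref{eq:first}, which is known at time $j$. Then \eqref{eq:pair} and $\E Z_j^{x'}=1$ give
\[
\E\bigl[Z_n^x\mathbf 1_{\mathcal B^x}Z_n^{x'}\bigr]\leq CM^{2\delta}\Bigl(1+\frac{\hat\eta_{j_0}}{\max(|x-x'|,\eta_*)}\Bigr).
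\]
This also holds for $x=x'$, by \eqref{eq:first} with $j=n$. The variable $W=|\mathcal X|^{-1}\sum_xZ_n^x\mathbf 1_{\mathcal B^x}$ therefore satisfies $\E W\geq1-o(1)$ and
\[
\E W^2\leq1+CM^{-\eps}+CM^{2\delta}\bigl(M^{-\eps/2}+M^{-\eps}\log M\bigr)=1+o(1).
\]
By the Cauchy--Schwarz inequality, $\Prob(W>0)\to1$. So with probability $1-o(1)$ some $\mathcal B^x$ occurs.

\medskip
\noindent\emph{Step 5: conclusion.} For $j\leq j_0$ we have $\Gamma_j\leq\frac\eps2\log M+C$. By \eqref{eq:laplace} with $\gamma=-4/\sqrt\eps$,
\[
\Prob\bigl(S_{j_0}^x<-2\sqrt\eps\log M\bigr)\leq CM^{-4}.
\]
With probability $1-o(1)$, none of these events occurs and Point~3 of Proposition~\ref{prop:mart} holds for all $x\in\mathcal X$. If in addition $\mathcal B^x$ occurs, then \eqref{eq:hatgamma} gives
\[
\im R_n(x+i\eta_*)=S_{j_0}^x+\hat S_n^x+o(1)\geq(1-2\eps-\delta-2\sqrt\eps)\log M-C.
\]
This proves \eqref{eq:goal}.\qed

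\subsection{Proofs of Corollary~\ref{cor:hydro} and Theorem~\ref{thm:clt}}

\begin{proof}[Proof of Corollary~\ref{cor:hydro}]
Since $M\to\infty$ and $M\leq N$, applying \eqref{eq:upper} conditionally on $\Xi(0)$ shows that $\cD_n\to0$ in probability. It remains to pass to the limit in the rotated solution started from $f^{\Xi(0)}$. Its Herglotz transform $1+2\sum_{k\geq1}c_k(t)\zeta^k$ solves \eqref{eq:burgers} with $\widetilde\cV_{\alpha,p}$ in place of $\cV_{\alpha,p}$. That is, $\dot c_k+k\widetilde\cV_{\alpha,p}(1)c_k$ is a polynomial in $c_1,\dots,c_{k-1}$ whose coefficients are continuous in $\alpha\in[0,1)$. So $c_k(t)$ is a continuous function of $t$, $\alpha$ and $c_1(0),\dots,c_k(0)$. All Fourier coefficients therefore converge in probability, and their limits solve the system with parameter $\alpha_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Constants now depend on the points $\zeta^k$. If $\zeta=e^{2iaz}$ is one of them, then $\im z\asymp L$, $K\asymp M$ and $hV\asymp1/L$. The characteristic $\zeta_j=e^{2iaz_j}$ thus satisfies
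\begin{equation}\label{eq:decay}
|\zeta_j|\leq|\zeta|\,e^{-c(n-j)/L^2},\qquad\text{so that}\qquad a^2\sum_{j<n}|\zeta_j|\leq C.
\end{equation}
Spreading the particles over their cells changes $Y_n(\zeta)$ by $O(Na^2)$. By Proposition~\ref{prop:mart}, $Y_n(\zeta)-\cS_n\to0$ and $\Prob(T=n)\to1$. The increments of $\cS$ are $O(1/L)$, and its predictable variation is bounded. We use the martingale central limit theorem \cite[Corollary~3.1]{HH}: a martingale array whose increments tend uniformly to zero, and whose predictable variation converges in probability to a constant, is asymptotically normal with that variance. Arguing along subsequences, it suffices to show that the predictable covariations for two points $\zeta,\zeta'$ equal $\Sigma_1+o(1)$ and $\Sigma_2+o(1)$ in probability.

By \eqref{eq:jump},
\[
\phi_j(\zeta):=\E_j\Bigl[\frac{\zeta e^{-2iay_j}}{1-\zeta e^{-2iay_j}}\Bigr]=\frac{ih}{2a}\bigl(v(m_j(z))-v(m_\infty)\bigr).
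\]
Partial fractions give
\begin{align}
\E_j\bigl[G'(z_j-y_j)\overline{G'(z_j'-y_j)}\bigr]&=4a^2\,\frac{\zeta_j\overline{\zeta_j'}}{1-\zeta_j\overline{\zeta_j'}}\Bigl(1+\phi_j(\zeta_j)+\overline{\phi_j(\zeta_j')}\Bigr),\label{eq:c1}\\
\E_j\bigl[G'(z_j-y_j)G'(z_j'-y_j)\bigr]&=-4a^2\,\frac{\zeta_j'\phi_j(\zeta_j)-\zeta_j\phi_j(\zeta_j')}{\zeta_j-\zeta_j'},\label{eq:c2}
\end{align}
the second being understood as a limit when $\zeta=\zeta'$. Let $\Phi_s$ be defined like $\phi_j$, with $\bar m_s$ in place of $m_j$. On a fixed circle in $\D$ centered at $0$ and surrounding all the $\zeta^k$, we have $|\phi_j-\Phi_j|\leq C(L/M)|m_j-\bar m_j|\leq C$. By Proposition~\ref{prop:local}, the expectation of $|\phi_j-\Phi_j|$ there is at most $C\sqrt{\log M}/M$. By Cauchy's formula and \eqref{eq:decay}, replacing $\phi_j$ by $\Phi_j$ changes the sums over $j$ of \eqref{eq:c1} and \eqref{eq:c2} by $o(1)$ in $\mathbb L^1$.

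We now let $j$ be a real variable. The $j$-derivatives of $\log\zeta_j$, and of $\Phi_j$ on compact sets, are $O(ah)$. By \eqref{eq:decay}, we can therefore replace the sums by integrals over $[0,n]$, at a cost $O(ah)=o(1)$. The characteristics satisfy
\[
\partial_j\log\zeta_j=c_*+4a^2\Phi_j(\zeta_j),\qquad\text{where }c_*=2iahv(m_\infty),\quad\re c_*=2a^2,\quad e^{-nc_*}=\partial_\zeta\omega_t(0).
\]
With $\Phi_j$ in place of $\phi_j$, the right-hand sides of \eqref{eq:c1} and \eqref{eq:c2} are thus
\[
-\partial_j\log\bigl(1-\zeta_j\overline{\zeta_j'}\bigr)\qquad\text{and}\qquad-\partial_j\log\bigl(1/\zeta_j-1/\zeta_j'\bigr)-c_*.
\]
Their integrals are the logarithmic terms of $\Sigma_1$ and $\Sigma_2$.

It remains to subtract the products of the conditional means. By \eqref{eq:jump}, with probability $1-o(1)$ and for all $j<n$,
\[
\E_j[\sigma_jG'(z_j-y_j)]=h\bigl(F(m_*+D_j)-F(m_\infty)\bigr)=\frac{B(\zeta)}L+O\Bigl(\frac{\sqrt{\log M}}{LM}\Bigr).
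\]
The left-hand side and $B(\zeta)/L$ are both $O(|\zeta_j|/L)$. By \eqref{eq:decay}, the products add up to $tB(\zeta)\overline{B(\zeta')}+o(1)$ and $tB(\zeta)B(\zeta')+o(1)$. This completes the proof.
\end{proof}

\end{document}
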